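\documentclass[11pt]{article}

\usepackage{amsfonts, amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf\LARGE Delay differential equations with \\
\vskip 1 mm
slowly growing meromorphic solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3mm

\begin{abstract}
We determine the forms that a rational function $R$ can take when $w(z+1)-w(z-1)+a(z)w'(z)/w(z)=R(z,w(z))$ has a non-rational meromorphic solution of subexponential growth. When $R$ has two non-zero poles in $w$, every such solution is a M\"obius transform of an exponential. When $R$ does not depend on $w$, either the equation is a delay Painlev\'e equation or the solution belongs to one of two explicit families. No assumption is made on the denominator of $R$ or on the zeros of $w$. Examples show that the growth condition is sharp, and that the alternative ``Riccati or Painlev\'e'' is false for this class.
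\end{abstract}

\section{Introduction}

Ablowitz, Halburd and Herbst \cite{AHH} proposed slow growth of meromorphic solutions as a test for the integrability of difference equations. For $w(z+1)+w(z-1)=R(z,w)$ the outcome of the test is known: an admissible finite-order solution satisfies a difference Riccati equation, or else the equation reduces to a linear or a difference Painlev\'e equation \cite{HK07}.

A delay differential counterpart of the first Painlev\'e equation is
\begin{equation}\label{qcs}
w(z)\left[w(z+1)-w(z-1)\right]+aw'(z)=\mu w(z),
\end{equation}
with constants $a$ and $\mu$, which is due to Quispel, Capel and Sahadevan \cite{QCS}. Halburd and Korhonen \cite{HK17} placed it in the class
\begin{equation}\label{main}
w(z+1)-w(z-1)+a(z)\frac{w'(z)}{w(z)}=R(z,w(z))=\frac{P(z,w(z))}{Q(z,w(z))}.
\end{equation}
Here $a\not\equiv0$ is rational, $P$ and $Q$ are coprime polynomials in $w$ with rational coefficients, and $Q$ is monic. Assuming that the roots of $Q$ are non-zero rational functions, they proved that a non-rational meromorphic solution of hyper-order less than one can exist only if $\deg_wP=\deg_wQ+1\le3$ or $\deg_wR\le1$.

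Zhang and Huang \cite{ZH} removed the assumption on $Q$ for entire solutions. Xu and Cao \cite{XC} allowed arbitrary delays and small coefficients, under the condition $\log T(r,w)=o(r)$. For \eqref{main} their theorem states that $\deg_wR\le4$, that $\deg_wP=\deg_wQ+1$ if $Q$ has a non-zero root, and that $\deg_wP\le1$ if $Q=1$. Related classes of equations are studied in \cite{CCK,KL,LL}. We use the weaker growth condition
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log T(r,w)}{r}=0
\end{equation}
of Zheng and Korhonen \cite{ZK}, and go beyond relations between degrees.

\begin{theorem}\label{thm1}
Let $w(z)$ be a non-rational meromorphic solution of \eqref{main} that satisfies \eqref{growth}. Then
\begin{equation}\label{form}
R(z,w)=\lambda w+\mu+\frac{\nu}{w}+\frac{\beta}{w-b}+\frac{\tilde\beta}{w-\tilde b},
\end{equation}
where all the coefficients are rational functions of $z$, the functions $0,b,\tilde b$ are distinct, and $\beta\equiv\tilde\beta\equiv0$ if $\lambda\equiv0$. If $\beta\tilde\beta\not\equiv0$, then
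\begin{equation}\label{moebius}
w(z)=\frac{A(z)e^{kz}+B(z)}{C(z)e^{kz}+D(z)}
\end{equation}
with rational $A,B,C,D$ and a constant $k\ne0$. If in addition $\nu\equiv0$, then $1/w$ has the form $A(z)+B(z)e^{kz}$.
\end{theorem}

The degree relations of \cite{HK17,XC} for \eqref{main} follow from \eqref{form}; our proof does not use them. To our knowledge it is new that the roots of $Q$ are necessarily simple and rational, and that the solutions can be found when there are two non-zero roots. Every function \eqref{moebius} with $AD\not\equiv BC$ solves an equation \eqref{main} for each choice of $a$, because its shifts and its derivative are rational in $z$ and $w$. Thus Theorem~\ref{thm1} gives all equations with $\beta\tilde\beta\not\equiv0$ that have a slowly growing non-rational solution. In particular it settles the case $\deg_wP=3$, $\deg_wQ=2$ of \cite{HK17}.

Every form allowed by the theorem occurs. The functions $e^{kz}$ and $z+e^{kz}$ solve \eqref{main} with
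$$
R=2w\sinh k+ak\qquad\text{and}\qquad R=2(w-z)\sinh k+2+ak+\frac{a(1-kz)}{w},
$$
respectively. This covers $Q=1$ and $Q=w$, with or without the term $\lambda w$. If $y=1/(2^z-1)$ and $\gamma$ is a constant, then $w=y+\gamma$ solves \eqref{main} with
$$
R=\frac{y}{y+2}+\frac{2y}{y-1}-a\log 2\,\frac{y(y+1)}{y+\gamma}.
$$
Here $Q=w(w-1)(w-4)$ for $\gamma=3$, and $Q=(w+2)(w-1)$ for $\gamma=0$. For $\gamma=2$ we get $Q=w(w-3)$, unless $a\log2\equiv-1$, when $Q=w-3$. The assumption $a\not\equiv0$ is needed, since $w=\tan(\pi z/4)$ satisfies $w(z+1)-w(z-1)=2(1+w^2)/(1-w^2)$.

Next let $R$ be independent of $w$, so that
\begin{equation}\label{deg0}
w(z+1)-w(z-1)+a(z)\frac{w'(z)}{w(z)}=\mu(z).
\end{equation}
In \cite[Theorem 1.2]{HK17} equation \eqref{qcs} is singled out from \eqref{deg0} under the hypothesis $\overline N(r,1/w)\ge(\frac34+\epsilon)T(r,w)+S(r,w)$. We remove this hypothesis.

\begin{theorem}\label{thm2}
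Let $a\not\equiv0$ and $\mu$ be rational functions, not both constant. Then $w(z)$ is a non-rational meromorphic solution of \eqref{deg0} satisfying \eqref{growth} if and only if, for some $k\in2\pi i\Z\setminus\{0\}$ and $C\in\C\setminus\{0\}$, either
\begin{equation}\label{sol1}
\mu=\tfrac12ka,\qquad w(z)=Ce^{kz/2},
\end{equation}
or there is a rational function $c$ such that
\begin{equation}\label{sol2}
a(z)=c(z+1)-c(z-1),\qquad \mu=a\Big(k+\frac{c'}{c}\Big),\qquad w(z)=\frac{k\,c(z)}{1+Ce^{-kz}}.
\end{equation}
\end{theorem}

The family \eqref{sol1} was noted in \cite{HK17}. Both families have finitely many zeros, so a slowly growing solution with infinitely many zeros forces \eqref{deg0} to be \eqref{qcs}.

These results and \cite{HK07} suggest that, outside \eqref{qcs}, every slowly growing non-rational solution of \eqref{main} satisfies a Riccati equation. Our last theorem shows that this is false, even within the class of \cite{HK17}. It also shows that the lower limit in \eqref{growth} cannot merely be assumed finite.

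\begin{theorem}\label{thm3}
{\rm(i)} For each of the types $Q=1$, $Q=w$ and $Q=w(w-b)$, $b\not\equiv0$, there is an equation \eqref{main}, different from \eqref{qcs}, with a non-rational meromorphic solution of finite order that satisfies no Riccati differential equation with rational coefficients.

{\rm(ii)} Equation \eqref{main} with $a=1/\log2$ and $R=\frac54(w^2-1)$ has a non-rational meromorphic solution with $\log T(r,w)=O(r)$.
\end{theorem}

We have not been able to decide whether the solutions must satisfy a Riccati equation for the one remaining type, $Q=w-b$ with $b\not\equiv0$. Nor do we list all solutions for the types in (i).

\section{Value distribution along a sequence of radii}

We use the standard notation of Nevanlinna theory \cite{Hayman,Laine}. In this section and the next two, $w$ is a non-rational meromorphic function satisfying \eqref{growth}, and $T=T(r,w)$. An integer subscript on a function of $z$ denotes a shift: $f_j(z)=f(z+j)$.

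By \eqref{growth}, for each positive integer $n$ we can choose a radius $r\ge n$ with $T(r+n,w)\le2T(r,w)$. From now on $r\to\infty$ through this sequence of radii, and $S$ denotes any quantity that is $o(T)$. In particular $\log r=S$.

Let $\mathcal F$ be the field of meromorphic functions $f$ for which there is a constant $M$ such that, for each fixed $C>0$, we have $T(r+C,f)\le MT$ for large $r$. It contains $w$ and $\C(z)$. Let $K$ be the subfield on which $T(r,f)=S$. Every divisor $D$ below is effective and is bounded by a finite sum of pole divisors of elements of $\mathcal F$; a set is regarded as a divisor with multiplicities one. We write $N(r,D)$ for its counting function, and call $D$ \emph{negligible} if $N(r,D)=S$.

The first lemma is a version of results of Zheng and Korhonen \cite{ZK}, which extend those of \cite{HKT}. We prove it because we need the same radii to serve for all of $\mathcal F$.

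\begin{lemma}\label{shift}
The fields $\mathcal F$ and $K$ are closed under differentiation and integer shifts. For non-zero $f\in\mathcal F$ and $j\in\Z$,
\begin{gather*}
T(r,f_j)=T(r,f)+S,\qquad N(r,D+j)=N(r,D)+S,\\
m(r,f'/f)=S,\qquad m(r,f_j/f)=S.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\varphi(t)$ be $T(t,f)$ or $N(t,D)$. It is increasing and convex in $\log t$. Comparing its slopes on $[r-c,r+c]$ and $[r+c,r+C]$, we see that $\varphi(r+c)-\varphi(r-c)\le(2cM/(C-c)+o(1))T$. Since $C$ is arbitrary, for each fixed $c$ we have
\begin{equation}\label{flat}
\varphi(r+c)-\varphi(r-c)=S,\qquad\text{and hence}\qquad n(r+c,D)=o(rT).
\end{equation}

Integrating $n(t,D+j)\le n(t+|j|,D)$ gives, for each $\varepsilon>0$,
$$
N(t,D+j)\le(1+\varepsilon)N(t+|j|,D)+O(\log t).
$$
The Ahlfors--Shimizu form of the characteristic gives the same inequality between $T(t,f_j)$ and $T(t+|j|,f)$. So $f_j\in\mathcal F$, and the first two estimates follow from \eqref{flat}. The third estimate, and closure under differentiation, follow from Nevanlinna's bound $m(t,f'/f)=O(\log^+T(t+1,f)+\log t)$, valid for all large $t$.

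For the last estimate, differentiate the Poisson--Jensen formula at the centre of the disc $|\zeta-z|<t$, multiply by $t^2$, and integrate over $0<t<C$. This gives
$$
\left|\frac{f'(z)}{f(z)}\right|\le\frac{3}{\pi C^3}\iint_{|\zeta-z|<C}\big|\log|f(\zeta)|\big|\,dA(\zeta)+\sum_{|\zeta-z|<C}\frac1{|\zeta-z|},
$$
where the sum is over the zeros and poles of $f$, with multiplicity. Integrate this over the annulus $\mathcal A=\{r-1\le|z|\le r+2\}$. For fixed $C\ge1$ and large $r$, a disc of radius $C$ meets $\mathcal A$ in area $O(C)$. The integral of $|\log|f||$ over the $C$-neighbourhood of $\mathcal A$ is $O(CrMT)$. So the first term contributes $O(MrT/C)$, with an absolute implied constant. The second contributes $o(rT)$ by \eqref{flat}. As $C$ is arbitrary, $\iint_{\mathcal A}|f'/f|\,dA=o(rT)$.

Now $|\log|f(z+1)/f(z)||\le\int_0^1|(f'/f)(z+x)|\,dx$ for almost all $z$. Therefore $m(t,f_1/f)+m(t,f/f_1)=S$ for some $t\in[r,r+1]$. By \eqref{flat}, applied to the characteristic and counting functions of these quotients, the same holds for $t=r$. Applying this to the shifts of $f$ completes the proof.
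\end{proof}

By the first main theorem, an element of $K$ that vanishes on a non-negligible set is identically zero. By the Valiron--Mohon'ko theorem \cite[Theorem 2.2.5]{Laine}, $w$ is transcendental over $K$. We use both facts without comment.

A point is called \emph{far} if it lies outside a sufficiently large disc. The disc is chosen so that the finitely many non-zero rational functions in the argument at hand, and the relevant shifts of them, have no zeros or poles outside it. The remaining points contribute $O(\log r)$ to counting functions. If $g\not\equiv0$ is rational, then $g_j/g\to1$ at infinity; if $g$ is not constant and $j\neq0$, then $g_j-g\sim jg'$.

The first part of the next lemma plays the role of the Mohon'ko-type estimate in \cite[Lemma 2.1]{HK17}.

\begin{lemma}\label{prox}
Suppose that $w$ solves \eqref{main}. If $U$ is a monic factor of $Q$ in $\C(z)[w]$, then
$$
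m\big(r,1/U(z,w)\big)=S,\qquad N\big(r,1/U(z,w)\big)=(\deg_wU)\,T+S.
$$
Moreover $\deg_wP\le\deg_wQ+1$.
\end{lemma}

\begin{proof}
Put $\Lambda=1+|w_1/w|+|w_{-1}/w|+|w'/w|$. The mean of $\log\Lambda$ on $|z|=r$ is $S$, and \eqref{main} gives $|R|\le r^{O(1)}(1+|w|)\Lambda$ there. Fix a large constant $C$. Where $|w|>r^C$ we have $|U|\ge1$. Choose $A,B\in\C(z)[w]$ with $AP+BQ=1$. Where $|w|\le r^C$, the identity $1/U=(Q/U)(AR+B)$ gives $|1/U|\le r^{O(1)}\Lambda$. This proves the first estimate. The second follows from the Valiron--Mohon'ko theorem.

Suppose that $\deg_wP\ge\deg_wQ+2$. Where $|w|>r^C$ we then have $|w|^2\le r^{O(1)}|R|$, so $|w|\le r^{O(1)}\Lambda$. Hence $m(r,w)=S$. If $z$ is a far pole of $w$ of order $p$, then $w$ has a pole of order at least $2p$ at one of $z\pm1$, say at $z+1$. The equation at $z+1$ then gives a pole of order at least $4p$ at $z+2$. Thus $4N(r,w)\le2N(r,w)+S$, and we reach the contradiction $T=S$.
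\end{proof}

\section{The proof of Theorem \ref{thm1}}

Put $F=w_1-w_{-1}$. By Lemma~\ref{prox}, the polynomial part of $R$ is $\lambda w+\mu$ with rational $\lambda,\mu$. Call a pole $z$ of $w$ \emph{interior}, \emph{terminal} or \emph{isolated} according as two, one or none of the points $z\pm1$ are poles of $w$. Let $N_{\rm int}$, $N_{\rm ter}$ and $N_{\rm iso}$ be the corresponding counting functions, with multiplicity. At a far isolated pole $F$ is regular, so $\lambda w-aw'/w$ is regular. Such a pole can therefore exist only if $\lambda\not\equiv0$. It is then simple, and its residue is the value of the rational function
$$
c=-a/\lambda .
$$

Suppose that $U^2$ divides $Q$ for some monic $U$ of positive degree. At a far zero $z$ of $U(z,w(z))$ of order $l$, the function $F$ has a pole of order at least $2l$. So $w$ has a pole of order at least $2l$ at one of $z\pm1$. This pole is multiple, hence terminal, and hence arises from only one such $z$. Thus $2N(r,1/U)\le N_{\rm ter}+S\le T+S$, contrary to Lemma~\ref{prox}. Therefore $Q$ is square-free, and \eqref{main} can be written as
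\begin{equation}\label{split}
F=\lambda w+\mu+a\chi+\frac{L(z,w)}{\widetilde Q(z,w)},\qquad \chi=\frac{\nu}{aw}-\frac{w'}{w}.
\end{equation}
Here $\nu$ is rational, $\widetilde Q$ is monic of degree $q\ge0$ with $\widetilde Q(z,0)\not\equiv0$, and $L$ is coprime to $\widetilde Q$ and of lower degree. Lemmas~\ref{shift} and~\ref{prox} give $m(r,\chi)=S$. Let $N_\chi$ count those poles of $\chi$ that are zeros of $w$.

Let $p(z)\ge0$ be the order of the pole of $w$ at $z$. At each point $z$ where $w$ is finite, let $d(z)\ge0$ be the order of the pole of $F$, and put
$$
\delta(z)=p(z+1)+p(z-1)-d(z).
$$
Since $d(z)\le\max\{p(z+1),p(z-1)\}$, we have $\delta\ge0$. By Lemma~\ref{shift}, the counting functions of $d$ and $\delta$ satisfy $N_d+N_\delta=N_{\rm ter}+2N_{\rm iso}+S$. By \eqref{split} and Lemma~\ref{prox}, $N_d=qT+N_\chi+S$. Since $T=m(r,w)+N_{\rm int}+N_{\rm ter}+N_{\rm iso}$, we obtain
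\begin{equation}\label{count}
(q-1)T+N_\chi+N_\delta+N_{\rm int}+m(r,w)=N_{\rm iso}+S.
\end{equation}
Hence $q\le2$. It remains to analyse the case $q=2$, and to exclude the case $q=1$, $\lambda\equiv0$. In both cases \eqref{count} gives
\begin{equation}\label{tight}
N_\chi+N_\delta+N_{\rm int}+m(r,w)=S.
\end{equation}

Call a far point \emph{clean} if $w$ and $\chi$ are finite there and $\delta=0$. By \eqref{tight}, the points where $w$ is finite but which are not clean form a negligible set. If $z$ is clean and one of $z\pm1$ is a simple pole, then the other is not a pole and $d(z)=1$. So $z$ is then a simple zero of $\widetilde Q(z,w(z))$. As in \cite{HK07}, we now use the singularity patterns to construct elements of $K$.

\medskip\noindent
\emph{The case $q=2$.} By \eqref{count}, $N_{\rm iso}=T+S$, so $\lambda\not\equiv0$. The set $\mathcal P$ of far isolated poles with two clean neighbours has counting function $T+S$, and the other poles form a negligible divisor. Call the points of $\mathcal P-1$ \emph{left points} and those of $\mathcal P+1$ \emph{right points}. These two sets are disjoint.

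The function $X=\lambda w+a\chi$ is regular at the points of $\mathcal P$, so $X\in K$ by \eqref{tight}. Its definition reads
\begin{equation}\label{riccati}
aw'=\lambda w^2-Xw+\nu.
\end{equation}
Hence the derivative of $\widetilde Q(z,w(z))$ is a polynomial in $w$ over $K$. Let $M$ be its remainder modulo $\widetilde Q$. Outside a negligible set, $M\ne0$ at the left and right points, and the residue of $F$ there is $L/M$. This residue equals $c_1$ at left points and $-c_{-1}$ at right points.

Since $c_1+c_{-1}\not\equiv0$, the polynomial $L-c_1M\in K[w]$ is not zero. It has degree at most one, and it vanishes at the left points outside a negligible set. It therefore has degree one, and its root $b\in K$ satisfies $w=b$ at all but negligibly many left points. It follows that $\widetilde Q(z,b(z))\equiv0$. Being meromorphic and algebraic, $b$ is rational. In the same way $w=\tilde b$ at all but negligibly many right points, for a rational root $\tilde b$ of $\widetilde Q$. The left and right points together have counting function $2T+S$, so $b\not\equiv\tilde b$. This proves \eqref{form} in the present case.

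The product $(w-b)(w_1-\tilde b_1)$ has proximity function $S$ and a negligible pole divisor, so it lies in $K$. By \eqref{main} it equals $\beta$ at all but negligibly many left points. Hence
\begin{equation}\label{driccati}
(w-b)(w_1-\tilde b_1)=\beta.
\end{equation}
Thus $F$ is rational in $z$ and $w$, and by \eqref{split} so is $X$. As $X\in K$, it is a rational function of $z$ alone.

Put $u=w-b$ and $\phi=u/c$. By \eqref{riccati}, $u'=-u^2/c+\xi u+\eta$ with rational $\xi,\eta$. At infinitely many left points we have $u'=\eta$ and $\beta/u'=c_1$, so $\eta=\beta/c_1$. Together with \eqref{driccati}, this shows that
\begin{equation}\label{phi}
\phi_1-\phi-u'/u\in\C(z),\qquad \phi'+\phi^2\in\C(z)\phi+\C(z).
\end{equation}
All far poles of $\phi$ are therefore simple with residue one. So there is an entire function $\tau$ with $\tau'/\tau-\phi\in\C(z)$. By \eqref{phi}, $\tau_1/(u\tau)$ has a rational logarithmic derivative, and so equals $\sigma e^{g}$ with $\sigma$ rational and $g$ a polynomial. Replace $\tau$ by $\tau e^{-G}$, where $G$ is a polynomial with $G_1-G=g$. Then $\tau_1=\sigma u\tau$.

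The space $\C(z)\tau+\C(z)\tau'$ is closed under differentiation, by \eqref{phi}. It contains $\tau_1$, so it is also closed under the shift. Hence $\tau$ satisfies a linear differential equation of order two and a linear difference equation, both homogeneous and with rational coefficients. By a theorem of B\'ezivin and Gramain \cite{BG} (see also \cite[Corollary 5]{SS}), an entire function satisfying a non-trivial equation of each kind is a finite sum of terms $\sigma(z)e^{kz}$, with $\sigma$ rational and distinct constants $k$. Each term solves the differential equation separately, so there are at most two terms. There are exactly two because $w$ is not rational. This proves \eqref{moebius}.

If $\nu\equiv0$, then $w$ has no far zeros, by \eqref{riccati}. So $AB\equiv0$ in \eqref{moebius}, and $1/w$ has the stated form.

\medskip\noindent
\emph{The case $q=1$, $\lambda\equiv0$.} Now $F=\mu+a\chi+\beta/u$, where $u=w-b$ and $b,\beta$ are non-zero rational functions. At a far pole of $w$ of order $p$, the function $F$ has a simple pole with residue $pa$.

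Let $z_0+1$ be a far pole of order $p$, with $w(z_0)$ finite. Then $z_0+2$ is a simple pole with residue $pa(z_0+1)$. If $p\ge2$, then $z_0+3$ is a pole of order $p$, and $z_0+4$ is a pole with residue $p(a(z_0+1)+a(z_0+3))\ne0$. So $z_0+3$ is an interior pole of order $p$. If $p=1$ and $z_0+3$ is a pole, then $z_0+2$ is interior. The same reasoning applies in the opposite direction.

By \eqref{tight}, apart from a negligible divisor the poles of $w$ therefore come in pairs $z_0+1,z_0+2$ of simple poles, with $z_0$ and $z_0+3$ clean. Call $z_0,z_0+1,z_0+2,z_0+3$ the points of \emph{types} $0,1,2,3$. Each type has counting function $T/2+S$. The points of types $0$ and $3$ are distinct simple zeros of $u$, so the other zeros of $u$ form a negligible divisor. This configuration is consistent with \eqref{count}, so a further argument is needed.

The equation gives the following data, each function being evaluated at the point in question:
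$$
\begin{array}{c|cccc}
\text{type}&0&1&2&3\\ \hline
&u'=-\beta/a_2&\operatorname{res}u=-a_1&\operatorname{res}u=a_{-1}&u'=-\beta/a_{-2}
\end{array}
$$
The function $\chi$ has residue one at types $1$ and $2$. At types $0$ and $3$ it takes the values of the rational functions
$$
\chi^-=\frac1b\Big(\frac\nu a-b'+\frac{\beta}{a_2}\Big)\qquad\text{and}\qquad
\chi^+=\frac1b\Big(\frac\nu a-b'+\frac{\beta}{a_{-2}}\Big),
$$
respectively. Define
$$
f=\frac{a_{-1}(\chi-\chi^-)-u}{a_1+a_{-1}},\qquad
g=\frac{a_1(\chi-\chi^+)+u}{a_1+a_{-1}},\qquad
\omega=\frac{\chi^+-\chi^-}{a_1+a_{-1}}.
$$
Both $f$ and $g$ have proximity function $S$. Up to negligible divisors, the poles of $f$ are the points of type $1$ and those of $g$ are the points of type $2$; they are simple, with residue one. At type $0$ we have $f=0$ and $g=-a_1\omega$. At type $3$ we have $g=0$ and $f=a_{-1}\omega$. Since also $m(r,1/u)=S$, the three functions
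$$
B=fg/u,\qquad \kappa=fg_2,\qquad s=g-f_{-1}
$$
lie in $K$, and $B\not\equiv0$.

At type $0$ we have $f'=\kappa$ and $B=f'g/u'$. At type $3$ we have $g'=\kappa_{-2}$ and $B=fg'/u'$. Therefore
\begin{equation}\label{B}
B=\frac{a_1a_2\,\omega\,\kappa}{\beta}=-\frac{a_{-1}a_{-2}\,\omega\,\kappa_{-2}}{\beta}
\end{equation}
identically. In particular $\omega\kappa\not\equiv0$, and $\kappa/\kappa_{-2}$ is a rational function tending to $-1$ at infinity. By the first equality in \eqref{B}, $B/B_{-2}\to-1$ as well.

On the other hand, at type $1$ we have $f_{-1}=0$, so $s=g=-a_1B$. At type $2$ we have $g_1=0$, so $s_1=-f=-a_{-1}B$. These two relations also hold identically, and they give $B_1/B=a_{-1}/a_2\to1$. Hence $B/B_{-2}\to1$. This contradiction completes the proof of Theorem~\ref{thm1}.

\section{The proof of Theorem \ref{thm2}}

Substitution shows that \eqref{sol1} and \eqref{sol2} are solutions, and they have order one. Conversely, let $w$ be a non-rational meromorphic solution of \eqref{deg0} satisfying \eqref{growth}. Put
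$$
v=w'/w,\qquad \rho=(\mu+a')/a.
$$
In this section $p(z)$ is the order of the pole of $w$ at $z$, taken negative at a zero. Near a far point $z$ we have
\begin{equation}\label{local}
w(z+1+t)-w(z-1+t)=p(z)a(z)/t+O(1).
\end{equation}
Consequently every far zero is adjacent to a pole, and at far points
\begin{equation}\label{multiple}
p(z)\ge2\quad\text{implies}\quad p(z\pm2)=p(z).
\end{equation}

Two points $z_0$ and $z_0+l+1$ at which $w$ is finite \emph{bound a block of length} $l\ge0$ if $z_0+1,\dots,z_0+l$ are poles. For constant coefficients, such singularity patterns were studied by Stokes \cite{Stokes} and by Gibbons, Stokes and Veselov \cite{GSV}. In the next lemma the lengths are bounded, and the meaning of ``far'' depends on the bound. Rational functions are evaluated at $z_0$.

\begin{lemma}\label{blocks}
{\rm(a)} A far block has even length $2n$ and its poles are simple. The residues $x_j$ at $z_0+j$ are
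\begin{equation}\label{residues}
x_{2i}=a_1+a_3+\dots+a_{2i-1},\qquad x_{2i-1}=-(a_{2i}+a_{2i+2}+\dots+a_{2n}).
\end{equation}

{\rm(b)} If a far point $z_0$ has a block of length $2m$ on its left and one of length $2n$ on its right, then $p(z_0)=-(m+n)$. If $a$ is not constant, then $m=n$.

{\rm(c)} If a far block of positive length is bounded by two zeros, then $\rho$ is constant, and $v+v_1=-2/t+\rho+O(t)$ at $z_0+1+t$.
\end{lemma}

\begin{proof}
Let $x_j$ be the residue of $w$ at $z_0+j$. By \eqref{local},
\begin{equation}\label{rec}
x_{j+1}-x_{j-1}=p(z_0+j)a_j.
\end{equation}
Suppose that the length $l$ is odd. By \eqref{multiple} the poles $z_0+j$ with $j$ odd have a common order. Summing \eqref{rec} over these $j$ gives $a_1+a_3+\dots+a_l=0$, which is false at far points. So $l=2n$. The two bounding points have opposite parity, so all the poles are simple by \eqref{multiple}. Now \eqref{rec} and $x_0=x_{2n+1}=0$ give \eqref{residues}.

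In (b), equations \eqref{residues} and \eqref{rec} give
$$
-p(z_0)\,a=\sum_{i=1}^na_{2i}+\sum_{i=1}^ma_{-2i}.
$$
The right side divided by $a$ tends to $m+n$, and $p(z_0)$ is an integer. Hence $p(z_0)=-(m+n)$, and $\sum_{i=1}^n(a_{2i}-a)+\sum_{i=1}^m(a_{-2i}-a)=0$ at $z_0$. If $a$ is not constant and $m\ne n$, this sum is asymptotic to $(n(n+1)-m(m+1))a'$, and so has no far zeros.

For (c), write $w(z_0+j+t)=x_j/t+y_j+O(t)$, so that $y_0=y_{2n+1}=0$. At the poles of the block, $v(z_0+j+t)=-1/t+y_j/x_j+O(t)$. The constant terms in \eqref{deg0} give
\begin{equation}\label{const}
y_{j+1}-y_{j-1}+a_jy_j/x_j=a_j\rho_j,\qquad 1\le j\le2n.
\end{equation}
Multiply by $x_j$ and use $a_j=x_{j+1}-x_{j-1}$. The left side becomes $(x_jy_{j+1}+x_{j+1}y_j)-(x_{j-1}y_j+x_jy_{j-1})$. Summing over $j$ and using \eqref{residues}, we obtain
$$
0=\sum_{j=1}^{2n}x_ja_j\rho_j=\sum_{\substack{1\le i<j\le2n\\ i\ \mathrm{odd},\ j\ \mathrm{even}}}a_ia_j(\rho_j-\rho_i).
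$$
If $\rho$ is not constant, the last sum is asymptotic to a positive multiple of $a^2\rho'$, and so has no far zeros. Thus $\rho$ is constant. Finally, \eqref{const} with $j=1$ and $x_2=a_1$ gives $y_1/x_1+y_2/x_2=\rho$.
\end{proof}

A \emph{boundary point} is a point $z$ at which $w$ is finite and such that at least one of $z\pm1$ is a pole.

\begin{lemma}\label{boundary}
The set of boundary points is negligible.
\end{lemma}

\begin{proof}
Call a boundary point \emph{$L$-long} if the $L$ points following it, or the $L$ points preceding it, are all poles. By Lemma~\ref{shift}, the $L$-long points have counting function at most $2T/L+S$. For $n\ge1$, let $\mathcal B_n$ be the set of $z_0$ such that $z_0$ and $z_0+2n+1$ are zeros bounding a block.

It suffices to show that each $\mathcal B_n$ is negligible. Indeed, a far boundary point that is not $L$-long is a zero, by Lemma~\ref{blocks}(b), and bounds a block of positive length less than $L$. The other point bounding this block is $L$-long or is also a zero. An $L$-long point bounds at most one block of length less than $L$. So, if every $\mathcal B_n$ is negligible, the boundary points have counting function at most $4T/L+S$ for every $L$.

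Suppose then that $\mathcal B_n$ is not negligible. By Lemma~\ref{blocks}(c), $\rho$ is constant. Hence $a$ is not constant, since otherwise $\mu$ would be constant too. Fix $L>2n+1$ so large that
\begin{equation}\label{dense}
\limsup N(r,\mathcal B_n)/T>8/L,
\end{equation}
and put $J=L!$ and $s=v_J-v$.

Let $L'$ be a further large integer. Call a point $z$ \emph{tame} if it is far (in terms of $J$ and $L'$) and its window $\{z+j:|j|\le2J\}$ contains no $L'$-long point. The points that are not tame contribute $O(JT/L')+S$ to the counting function of any set. If the window of a tame point consists of poles, then $p$ has period two on it, by \eqref{multiple}. Otherwise Lemma~\ref{blocks} shows that $p$ has some odd period $2m+1$ on the window. A period then consists of a point with $p=-2m$ followed by $2m$ simple poles.

The poles of $s$ are simple and lie where $p(z+J)\ne p(z)$. At a tame point this requires that $2m+1>L$, and that one of $z$ and $z+J$ is an $L$-long zero. Since $m(r,s)=S$ and $L'$ is arbitrary, we get $T(r,s)\le4T/L+S$. Hence
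$$
T(r,s+s_1)\le8T/L+S.
$$
If $z_0\in\mathcal B_n$ is tame, then $z_0+J\in\mathcal B_n$, because $2n+1$ divides $J$. By Lemma~\ref{blocks}(c), $s+s_1$ vanishes at $z_0+1$. For large $L'$, this and \eqref{dense} force $s+s_1\equiv0$. Thus $w_Jw_{J+1}/(ww_1)$ is constant.

Put $A=a_1(a_2+a_4+\dots+a_{2n})$. By \eqref{residues}, the value of this constant is $A(z_0+J)/A(z_0)$ for each of the infinitely many tame $z_0\in\mathcal B_n$. So the rational function $A_J/A$ is constant, necessarily equal to $1$, and $A$ is constant. This contradicts $A'\sim2naa'$.
\end{proof}

By Lemma~\ref{boundary} we have $\overline N(r,1/w)=S$. Moreover, by \eqref{multiple}, $p(z+2)=p(z)$ at each far point $z$ for which none of $z,z+1,z+2$ is a boundary point. Hence
\begin{equation}\label{v2}
v_2-v\in K.
\end{equation}

We next bound the zeros with their multiplicities, by an argument of Borel type. By \eqref{deg0} and \eqref{v2}, $w_{2j+2}-w_{2j}\in K+Kv_1$ for every $j$. So $w,w_2,w_4,w_6$ lie in $Kw+K+Kv_1$ and are linearly dependent over $K$. Take a shortest relation. Each of its terms $g$ satisfies $g'/g-v\in K$. Differentiate the relation, and subtract the multiple of it that removes one term. What remains is a shorter relation over $K$, so it is trivial, and all the terms have the same logarithmic derivative. It follows that $w_{2j}/w\in K$ for some $j\in\{1,2,3\}$, and then also $w_{-2j}/w\in K$.

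Let $z$ be a far zero of $w$. If one of $z\pm2j$ is a pole, then the order of the zero is at most the order of the pole of $w_{\pm2j}/w$ at $z$. Otherwise its order is less than $6$, by Lemma~\ref{blocks}(b). Therefore
\begin{equation}\label{fewzeros}
N(r,1/w)=S.
\end{equation}

Now consider
$$
h=\frac{w_1-w_{-1}}{w}=\frac{\mu-av}{w}.
$$
The first expression gives $m(r,h)=S$. The second, with \eqref{fewzeros}, gives $N(r,h)=S$. So $h\in K$. Put $\theta=\mu/a$. If $h\equiv0$, then $w_2=w$ and $v=\theta$. The rational function $\theta$ is then periodic, hence constant, and we obtain \eqref{sol1}.

Suppose that $h\not\equiv0$. Put $c=a/h$, $E=w/c$ and $\kappa=\theta-c'/c$, so that $c,\kappa\in K$. Then $v=\theta-E$, and
\begin{equation}\label{E}
E'/E=\kappa-E,\qquad c_1E_1-c_{-1}E_{-1}=aE.
\end{equation}
By \eqref{v2}, $E_1-E_{-1}\in K$, so $(c_1-c_{-1})E_1-aE\in K$. As $E\notin K$, we get $E_1=\alpha E+\gamma$ with $\alpha,\gamma\in K$. If $\gamma\not\equiv0$, then $1/E=(E_1/E-\alpha)/\gamma$ has proximity function $S$, which contradicts \eqref{fewzeros}. So $E_1=\alpha E$, and \eqref{E} gives $\alpha'/\alpha+\kappa-E=\kappa_1-\alpha E$. Hence $\alpha=1$, and
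\begin{equation}\label{periodic}
E_1=E,\qquad \kappa_1=\kappa,\qquad c_1-c_{-1}=a.
\end{equation}

It remains to show that $\kappa$ is constant and $c$ is rational. Differentiating the last equation in \eqref{periodic} and using $c'=(\theta-\kappa)c$, we find
$$
(\theta_1-\theta_{-1})c_1=a'+(\kappa-\theta_{-1})a.
$$
If $\theta$ were constant, then $\kappa=\theta-a'/a$ would be rational and periodic, hence constant. Then $a$ and $\mu$ would be constant, contrary to assumption. So $\theta$ is not constant, and $c=A+B\kappa$ with rational $A$ and $B\not\equiv0$.

Suppose that $\kappa$ is not constant. Being periodic, it is not rational. So $c_1-c_{-1}=a$ implies that $B$ is constant and that $H=A/B$ is not. The equation $c'=(\theta-\kappa)c$ becomes
$$
\kappa'+\kappa^2=(\theta-H)\kappa+(\theta H-H').
$$
The left side is periodic. Hence the rational functions $\theta-H$ and $\theta H-H'$ are periodic, and so are equal to constants, say $\alpha$ and $\gamma$. Then $H'=H^2+\alpha H-\gamma$. This equation has a non-constant rational solution only if $\alpha^2+4\gamma=0$. But then $\kappa'=-(\kappa-\alpha/2)^2$, and $\kappa$ is rational, a contradiction.

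Thus $\kappa$ is a constant $k$, and $c$ is rational. The function $E$ is a non-constant solution of $E'=E(k-E)$ with period one. So $k\in2\pi i\Z\setminus\{0\}$ and $E=k/(1+Ce^{-kz})$ with $C\ne0$. This is \eqref{sol2}.

\section{The proof of Theorem \ref{thm3}}

If a solution of a Riccati equation with rational coefficients has infinitely many poles, then its residues at far poles are the values of a single rational function. This will fail in the first two examples.

\medskip\noindent
\emph{The type $Q=1$.} Let $\wp$ be the Weierstrass function with periods $3$ and $i$. Put $E=1/(\wp-\wp(1))$ and $\gamma=1/\wp'(1)$. Modulo periods, $E$ has a double zero at $0$ and simple poles at $\pm1$ with residues $\pm\gamma$. Hence the elliptic functions $E_1+E+E_{-1}$ and $E_1-E_{-1}-\gamma E'/E$ have no poles. The first is a constant $C$. The second is odd, and so vanishes. It follows that $w=zE$ satisfies
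$$
w(z+1)-w(z-1)-\gamma z\,\frac{w'(z)}{w(z)}=-\frac{w(z)}{z}+C-\gamma.
$$
The residue of $w$ is $\gamma z$ at infinitely many poles and $-\gamma z$ at infinitely many others.

\medskip\noindent
\emph{The type $Q=w$.} Let $w=(1+\cos\pi z+\pi z\sin\pi z)/\cos\pi z$. Then $w_1-w_{-1}=2\pi\tan\pi z$ and $w'/w=\pi^2z/w+\pi\tan\pi z$, so
$$
w(z+1)-w(z-1)-2\,\frac{w'(z)}{w(z)}=-\frac{2\pi^2z}{w(z)}.
$$
The residue at $z=n+\frac12$ is $-z-(-1)^n/\pi$.

\medskip\noindent
\emph{The type $Q=w(w-b)$.} Put
$$
s=2z^2-1,\qquad \tau=se^{\pi iz}-1,\qquad f=\frac{s^2}{z^3-z},\qquad u=\frac{f\tau_1\tau_{-1}}{\tau}.
$$
We have $\tau_j=(-1)^j(s_j/s)(\tau+1)-1$ and $\tau'=k(\tau+1)$, where $k=\pi i+s'/s$. So $u$, its shifts and its derivative are rational functions of $\tau$ over $\C(z)$. Using $s+s_1=4z(z+1)$ and $s_1-s_{-1}=8z$, we find
$$
u=\frac{16z}{\tau}+\eta+\alpha\tau,\qquad \alpha=\frac{s_1s_{-1}}{z^3-z}\sim4z,\qquad \eta\sim16z,
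$$
with $\eta$ rational. The same identities give $uu_1=32f$ at $\tau_1=0$ and $uu_{-1}=-32f$ at $\tau_{-1}=0$. Hence $u_1-u_{-1}-32f/u$, as a function of $\tau$, has no finite poles. It vanishes at $\tau=0$, and its behaviour at $\tau=\infty$ gives
$$
u_1-u_{-1}=\frac{32f}{u}+\kappa\tau,\qquad \kappa=\frac{\alpha_{-1}s_{-1}-\alpha_1s_1}{s}\not\equiv0.
$$

Now put
$$
C=k+\frac{\alpha'}{\alpha},\qquad \gamma=\frac{16z}{k}\Big(k+C-\frac1z\Big),\qquad b=\gamma-\eta\sim16z,
$$
and let $w=u+b=16z/\tau+\gamma+\alpha\tau$. Comparing powers of $\tau$ gives
\begin{equation}\label{ex3}
w'=(C-k/\tau)\,w+\xi,\qquad \xi=\gamma'+2k\alpha-C\gamma\sim-24\pi iz.
\end{equation}
With $a=-16z\kappa/(k\alpha)$ we therefore have
$$
w_1-w_{-1}+a\frac{w'}{w}=\frac\kappa\alpha(w-\gamma)+b_1-b_{-1}+aC+\frac{a\xi}{w}+\frac{32f}{w-b}.
$$
If $w$ satisfied a Riccati equation with rational coefficients, then \eqref{ex3} would give $\tau\in\C(z,w)$. This is impossible, because $w$ has degree two in $\tau$. Part (i) is proved.

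\medskip\noindent
\emph{Part} (ii). We follow the classical construction of Poincar\'e functions. The substitution $w(z)=F(2^z)$ leads to
\begin{equation}\label{poincare}
F(2x)-F(x/2)+xF'(x)/F(x)=\tfrac54\big(F(x)^2-1\big).
\end{equation}
Put $F=1+G$ with $G=x+\sum_{n\ge2}g_nx^n$, and let $[\,\cdot\,]_n$ denote the coefficient of $x^n$. Equation \eqref{poincare} holds to first order, and for $n\ge2$ it becomes the recursion
$$
\big(2^n-2^{-n}+n-\tfrac52\big)g_n=\tfrac54[G^2]_n+n\,[G-\log(1+G)]_n.
$$
The factor on the left is at least $n$. So $G$ is majorized by the convergent series $\widehat G=x+\cdots$ that solves $\widehat G=x+2\widehat G^2/(1-\widehat G)$. Thus $F$ is analytic near $0$, and \eqref{poincare} continues it meromorphically to $\C$.

By \eqref{poincare} and the lemma on the logarithmic derivative, for all large $t$,
$$
T(2t,F)\le5T(t,F)+O(\log T(2t,F)+\log t).
$$
Hence $T(2t,F)=O(T(t,F))$, and $F$ has finite order. The function $w$ is non-constant and periodic, so it is not rational. The map $z\mapsto2^z$ sends $|z|\le t$ into $|x|\le2^t$ and is at most $(t+1)$-to-one there. The Ahlfors--Shimizu form of the characteristic now gives $\log T(t,w)=O(t)$ as $t\to\infty$.

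\end{document}
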